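# Two hairpins make two bridges: a short proof of the improved Hammersley–Welsh bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof that the number of $n$-step self-avoiding walks on the square, hexagonal or triangular lattice is at most $\exp(O(n^{3/7}\log n))\,\mu^n$. This contains the improved Hammersley–Welsh bounds of Duminil-Copin, Ganguly, Hammond and Manolescu for both of their lattices, with a better exponent and for all large $n$. The proof adds one injection to the classical argument.

## 1. The result and earlier work

Let $c_n$ be the number of $n$-step self-avoiding walks from a fixed vertex of a lattice, and let $\mu=\lim c_n^{1/n}$. Hammersley and Welsh [4] proved that $c_n\le \exp(C\sqrt n)\,\mu^n$. Kesten [6] lowered the exponent $1/2$ in dimensions three and higher. In the plane, Hutchcroft [5] replaced $C\sqrt n$ by $o(\sqrt n)$, and this was made quantitative in [1].

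The first power saving in the plane is due to Duminil-Copin, Ganguly, Hammond and Manolescu [2, Theorems 1.2 and 1.3]. They proved
$$c_n\le \exp(n^{1/2-\varepsilon})\,\mu^n \tag{1}$$
in two cases:

- on $\mathbb Z^2$, for $\varepsilon<1/466$ and all $n\in[j,j^{4/3}]$, for infinitely many $j$;
- on the hexagonal lattice, for $\varepsilon<1/42$ and all large $n$.

We prove the following theorem, which contains both statements.

**Theorem.** *On the square, hexagonal or triangular lattice, let $n\ge1$ and $m=\lceil n^{1/7}\rceil$. Then*
$$\log (c_n/\mu^{n})\;\le\; 24\mu^2m^3+4m^3\log\!\big(1+4\mu^2(n+1)^2\big).$$
*The right side is $O(n^{3/7}\log n)$, so (1) holds for every $\varepsilon<1/14$ and all sufficiently large $n$.*

**The best known bounds.** On $\mathbb Z^2$, a recent preprint of Lu [8] proves $\log(c_n/\mu^n)=o(n^{1/3})$. On the hexagonal lattice, Krachun and Panagiotis [7] proved polynomial decay of the critical weight of bridges, which also yields a power saving. Preprints of OpenAI [9] give the exact decay exponent and a polynomial bound on $c_n/\mu^n$. These hexagonal results depend on the parafermionic observable. A polynomial bound had been obtained under an unproved conjecture in [2, Theorem 1.4]; that separate, conditional statement is not treated here.

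**What is new.** Our estimate is weaker than those of [8] and [9]. The contribution is a much simpler proof of (1), which treats three lattices at once and quotes no result on self-avoiding walks beyond the existence of $\mu$.

The proof in [2] needs lower bounds on the number of polygons, Madras's joining surgery and, on the hexagonal lattice, the parafermionic observable. Lu's proof is the simplest earlier one known to us. It imposes an avoidance constraint at both ends of each bridge in the Hammersley–Welsh decomposition. To combine these constraints it uses Kesten's renewal measure, stopping rules at the two ends, conditional laws for a central piece, a multiscale Cauchy–Schwarz summation and an exponential tilt.

We group consecutive bridges into *disjoint* pairs, called hairpins, so that no bridge is constrained twice. We then bound the weight of hairpins directly: two hairpins glued tip to tip form two bridges, and these bridges determine the hairpins. None of the tools just listed is needed.

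**Borrowed ideas.** Lemma 1 and the decomposition in Section 4 are classical [4]. Setting aside the few tall bridges goes back to [6]. Lu [8, §§2–3] uses the fact that neighbouring bridges keep their order on levels that each crosses once, and also splits at the minimum of their separation. Both ideas appear in Lemma 2. The second is the familiar Wiener–Hopf device for random walks [3, Ch. XII].

## 2. Conventions and bridges

We draw each lattice $G$ as a plane graph with vertex set $\mathbb Z^2$ and straight edges.

- The square lattice is drawn as usual.
- The triangular lattice also has the diagonals from $(x,y)$ to $(x+1,y+1)$.
- The hexagonal lattice is a brick wall. It has all vertical unit edges, and it has the edge from $(x,y)$ to $(x+1,y)$ exactly when $x+y$ is even.

In each case all vertical unit edges are present, and every edge changes $y$ by at most one. For each vertex $(p,q)$, the following maps preserve $G$:

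**(S1)** the translation $(x,y)\mapsto(p+x,q+y)$ if $p+q$ is even, and the map $(x,y)\mapsto(p-x,q+y)$ if $p+q$ is odd;

**(S2)** the half-turn $(x,y)\mapsto(2p-x,\,2q+1-y)$ about the midpoint of the vertical edge above $(p,q)$.

For the brick wall, this holds because each map preserves the parity of $x+y$ at the left end of a horizontal edge. By (S1), there are at most two classes of vertices under translations of $G$.

A *walk* is a finite self-avoiding path $\gamma$, possibly with no edges. Its *weight* is $w(\gamma)=\mu^{-|\gamma|}$, where $|\gamma|$ is its number of edges. The *total weight* of a family is the sum of its weights, where **objects that differ by a translation of $G$ are counted once**.

A *bridge* is a walk whose first vertex is lowest and whose last vertex is highest, with ties allowed. Its *height* is the difference between the $y$-coordinates of its ends.

**Lemma 1.** *For each $h\ge0$, the bridges of height $h$ have total weight at most $2\mu$.*

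*Proof.* Let $f(z)$ be the sum of $z^{|\gamma|}$ over the bridges of height $h$ from a given vertex. By (S1), it does not depend on the vertex.

Starting at the origin, do the following $k$ times: follow a bridge of height $h$, then take one vertical step up. Each bridge occupies its own band of $h+1$ rows, so the result is self-avoiding and determines the $k$ bridges. Hence, for $0<z<1/\mu$,
$$(zf(z))^k\le\sum_n c_nz^n<\infty\qquad\text{for every }k.$$
It follows that $zf(z)\le1$. Letting $z\uparrow1/\mu$ gives $f(1/\mu)\le\mu$. There are at most two classes of starting vertices. ∎

## 3. Hairpins

A *hairpin of type $(a,b)$*, where $a\ge b\ge0$, is a pair $(\alpha,\beta)$ of bridges of heights $a$ and $b$ that have the same last vertex and no other vertex in common. We call that vertex the *tip*, and we call $\alpha$ and $\beta$ the *arms*. The weight of the hairpin is $w(\alpha)w(\beta)$.

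For a fixed value of $a-b$, Lemma 1 bounds the total weight of hairpins with $a<H$ by $O(H)$. The whole improvement comes from the square root in the next lemma.

**Lemma 2.** *For integers $d\ge0$ and $H\ge1$, the hairpins with $a-b=d$ and $a<H$ have total weight at most $12\mu^2\sqrt H$.*

*Proof.* A *cut* of a pair of walks $(L,R)$ is a line $y=k+\frac12$, with $k\in\mathbb Z$, that each of the two walks meets exactly once. The *gap* at this cut is the $x$-coordinate at which $R$ meets it minus the $x$-coordinate at which $L$ meets it.

**Signs.** The gaps of a hairpin $(\alpha,\beta)$ are nonzero, because its arms meet only at the tip. They also all have the same sign. Indeed, between two cuts the arms are disjoint arcs crossing a horizontal strip, so by planarity they have the same left–right order on both sides of the strip. Call the hairpin *positive* if all its gaps are positive, which includes the case of no cuts, and *negative* otherwise.

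Fix a vertex $v$ and a sign. Let $F$ be the set of hairpins with tip $v$, with this sign, and with $a-b=d$ and $a<H$. Let $W$ be its total weight. Up to translation, at most four such sets cover all the hairpins in the lemma. It therefore suffices to prove that $W\le3\mu^2\sqrt H$.

**Gluing.** Let $e$ be the vertical edge above $v$, and let $\sigma$ be the half-turn about its midpoint. Take $(\alpha,\beta)$ and $(\alpha',\beta')$ in $F$, of types $(a,b)$ and $(a',b')$. Using (S2), define two paths in $G$:

- $L$ follows $\alpha$, then $e$, then $\sigma\beta'$ backwards;
- $R$ follows $\beta$, then $e$, then $\sigma\alpha'$ backwards.

For positive hairpins the schematic picture is as follows.

```
               /
    σβ' \     /  σα'
         \   /
          \ /
           | e          L = α, e, σβ'   (left)
          / \           R = β, e, σα'   (right)
         /   \
      α /     \  β
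       /
```

The arms $\alpha,\beta$ lie at or below the row of $v$, and the rotated arms lie strictly above it. So each of $L$ and $R$ is self-avoiding and is a bridge. They have the same height,
$$a+1+b'=b+1+a'<2H,$$
and $R$ starts exactly $d$ rows above $L$. The product $w(L)w(R)$ is $\mu^{-2}$ times the product of the weights of the two hairpins.

**Ungluing.** The horizontal line through the midpoint of $e$ is a cut of $(L,R)$, with gap $0$. The cuts below it are the cuts of $(\alpha,\beta)$, with the same gaps. The cuts above it are the images of the cuts of $(\alpha',\beta')$. These too keep their gaps, since $\sigma$ exchanges left and right and we have also exchanged the two arms. Thus the cut through $e$ is the *unique* cut of smallest gap if the fixed sign is positive, and the *unique* cut of largest gap if it is negative.

Now suppose that $L$ and $R$ are each known only up to translation. Draw them so that $R$ starts $d$ rows above $L$. Up to a common translation, this is the true picture with $R$ shifted horizontally. Such a shift leaves the cuts unchanged and adds the same constant to every gap. The extremal cut therefore locates $e$ in both walks. This determines the steps of all four arms, and hence both hairpins, since their tips are at $v$.

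So gluing is an injection from $F\times F$ into the pairs of translation classes of bridges with a common height less than $2H$. By Lemma 1,
$$\mu^{-2}W^2\le 2H\,(2\mu)^2 .$$
Hence $W\le\sqrt8\,\mu^2\sqrt H\le 3\mu^2\sqrt H$. ∎

## 4. Proof of the theorem

A *half-plane walk* is a walk whose first vertex is lowest, with ties allowed. Let $Z$ be the total weight of half-plane walks with at most $n$ steps. Split an $n$-step walk from the origin at its first lowest vertex, and reverse the initial part. This gives two half-plane walks whose steps determine the original walk. Therefore
$$c_n\mu^{-n}\le Z^2. \tag{2}$$

**Decomposition into hairpins.** Take a half-plane walk with at most $n$ steps. Follow it to its last highest vertex $v$. Then continue to the last lowest vertex $u$ of the part that starts at $v$. These two pieces, with the second reversed, form a hairpin with tip $v$. The second piece has no edges if the walk ends at $v$.

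If the walk does not end at $u$, the remainder is a half-plane walk that starts at $u$ and stays strictly lower than $v$. Repeat the procedure on this remainder. We obtain hairpins whose types satisfy
$$a_1\ge b_1>a_2\ge b_2>\cdots\ge0,\qquad \sum_i a_i\le n\le m^7. \tag{3}$$
The weight of the walk is the product of the weights of its hairpins. Since the $a_i$ strictly decrease, the *unordered set* of these hairpins, each taken up to translation, determines the walk up to translation.

**All but a few hairpins are good.** Call a hairpin *good* if $a<m^4$ and $a-b<m$, and *bad* otherwise.

By (3), at most $m^3$ hairpins of the walk have $a_i\ge m^4$. For the others, the intervals $[b_i,a_i]$ are disjoint subintervals of $[0,m^4)$, so at most $m^3$ of them have $a_i-b_i\ge m$. The walk thus has at most $2m^3$ bad hairpins.

**Summation.** Apply Lemma 2 with $H=m^4$ and $d=0,\dots,m-1$. The total weight $T$ of all good hairpins satisfies
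$$T\le12\mu^2m^3.$$
Apply Lemma 1 to each arm. The total weight $A$ of all hairpins with $a\le n$ satisfies
$$A\le4\mu^2(n+1)^2.$$

Give a set of hairpins the product of their weights. The sets of $k$ good hairpins then weigh at most $T^k/k!$ in total. The sets of $j$ bad hairpins with $a\le n$ weigh at most $A^j$ in total. Hence
$$Z\le\Big(\sum_{k\ge0}\frac{T^k}{k!}\Big)\Big(\sum_{j=0}^{2m^3}A^j\Big)\le e^{T}(1+A)^{2m^3}.$$
By (2), $\log(c_n/\mu^n)\le 2T+4m^3\log(1+A)$, which gives the stated bound. The last assertion of the theorem follows because $\frac37=\frac12-\frac1{14}$. ∎
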